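\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Characterization of Dirichlet--to--Neumann maps]{Characterization of Dirichlet--to--Neumann maps in the Calder\'on problem in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for an operator on the boundary of a domain in $\R^n$, $n\ge 3$, to be the Dirichlet--to--Neumann map of a Schr\"odinger operator $-\Delta+q$. The conditions say that the boundary integral equation for the traces of complex geometric optics solutions is uniquely solvable at large frequencies, and that its solution obeys two size estimates. No compatibility equations, smallness or symmetry are imposed. In dimension three the result covers all square integrable potentials. As a consequence, a bounded linear operator is a Dirichlet--to--Neumann map as soon as each of its values, taken separately, is produced by some potential in a fixed compact class. The proof rests on a Liouville theorem for a nonlocal $\overline\p$--system on the product of two complex null cones.
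\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge 3$, be a bounded domain with smooth boundary, such that $\R^n\setminus\overline\Omega$ is connected. We fix a number $s$ with
\[
s\ge 0,\qquad s>\frac n2-2,
\]
and write $H^s_{\overline\Omega}$ for the space of complex valued $q\in H^s(\R^n)$ supported in $\overline\Omega$. Such a function belongs to $L^p$ for some $p>n/2$. When $n=3$ we may take $s=0$, and the space is then $L^2(\Omega)$.

Given $q\in H^s_{\overline\Omega}$, consider the problem
\begin{equation}
\label{eq_dir}
\begin{cases}
(-\Delta+q)u=0 & \text{in}\quad \Omega,\\
u|_{\p\Omega}=f.
\end{cases}
\end{equation}
A solution $u\in H^1(\Omega)$ has a normal derivative $\p_\nu u\in H^{-\frac12}(\p\Omega)$, given by
\[
\la \p_\nu u,v|_{\p\Omega}\ra=\int_\Omega(\nabla u\cdot\nabla v+quv)\,dx,\qquad v\in H^1(\Omega).
\]
All dualities and dot products in this paper are bilinear. If $0$ is not a Dirichlet eigenvalue of $-\Delta+q$, the Dirichlet--to--Neumann map $\Lambda_q f=\p_\nu u$ is a bounded operator $H^{\frac12}(\p\Omega)\to H^{-\frac12}(\p\Omega)$. Whenever we assert that $\Lambda=\Lambda_q$, this condition on the spectrum is part of the assertion.

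The Calder\'on problem \cite{Cal} concerns the map $q\mapsto\Lambda_q$. For bounded potentials, injectivity goes back to \cite{SU}, stability to \cite{Ale}, and reconstruction to \cite{Nach}, \cite{Nov}. Reconstruction on conformally transversally anisotropic manifolds is carried out in \cite{FKOU}, and uniqueness for general smooth metrics has recently been obtained in \cite{OAI}. All these results take for granted that the data come from some medium.

The remaining classical question is that of the range: \emph{which operators $\Lambda$ are of the form $\Lambda_q$?} The kernel of $\Lambda$ depends on $2n-2$ variables and $q$ on $n$ variables, so the range is very thin when $n\ge 3$. The purpose of this paper is to describe it.

The reconstruction procedure of \cite{FKOU}, like those of \cite{Nach}, \cite{Nov}, \cite{NS}, finds the traces of complex geometric optics solutions as the unique solutions of an integral equation on the boundary. This equation involves only the data and a known Green operator, so it makes sense for an arbitrary $\Lambda$. We shall use it as a test. Let
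\[
\V=\{\zeta\in\C^n:\zeta\cdot\zeta=0\},\qquad \V_R=\{\zeta\in\V:|\zeta|\ge R\},\qquad e_\zeta(x)=e^{ix\cdot\zeta}.
\]
With the convention $\hat F(\xi)=\int e^{-ix\cdot\xi}F\,dx$, we set for $0\ne\zeta\in\V$,
\[
p_\zeta(\xi)=\xi\cdot\xi+2\zeta\cdot\xi,\quad \Sigma_\zeta=\{\xi\in\R^n:p_\zeta(\xi)=0\},\quad \hat g_\zeta=\frac1{p_\zeta},\quad G_\zeta=e_\zeta g_\zeta.
\]
Thus $G_\zeta$ is the fundamental solution of $-\Delta$ introduced in \cite{Fad}. The corresponding single layer operator $S_\zeta\phi=(G_\zeta*(\phi\,dS))|_{\p\Omega}$ maps $H^{-\frac12}(\p\Omega)$ to $H^{\frac12}(\p\Omega)$.

Let $\Lambda:H^{\frac12}(\p\Omega)\to H^{-\frac12}(\p\Omega)$ be any bounded linear operator, and put $A=\Lambda-\Lambda_0$. The boundary integral equation reads
\begin{equation}
\label{eq_bie}
(1+S_\zeta A)f_\zeta=e_\zeta|_{\p\Omega}.
\end{equation}
To its solution we associate the functions
\begin{equation}
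\label{eq_ut}
u_\zeta=e_\zeta-G_\zeta*(Af_\zeta\,dS)=e_\zeta(1+r_\zeta),\qquad
t(\xi,\zeta)=\la Af_\zeta,e_{-\zeta-\xi}\ra,\quad \xi\in\Sigma_\zeta.
\end{equation}
By a \emph{majorant} we mean a Borel function $m:\R^n\to[0,\infty)$ with $\la\xi\ra^s m\in L^2(\R^n)$, where $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

\begin{defn}
\label{def_adm}
The operator $\Lambda$ is called $s$--admissible if there is $R_0\ge1$ such that
\begin{itemize}
\item[(i)] $1+S_\zeta A$ is invertible on $H^{\frac12}(\p\Omega)$ for all $\zeta\in\V_{R_0}$,
\item[(ii)] $\|r_\zeta\|_{L^2(K)}\le C_K|\zeta|^{-1}$ for all $\zeta\in\V_{R_0}$ and all compact $K\subset\R^n\setminus\overline\Omega$,
\item[(iii)] there is a majorant $m$ with $|t(\xi,\zeta)|\le m(\xi)$ for all $\zeta\in\V_{R_0}$, $\xi\in\Sigma_\zeta$.
\end{itemize}
\end{defn}

The main result states that these conditions describe the range exactly.

\begin{thm}
\label{thm_1}
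A bounded linear operator $\Lambda:H^{\frac12}(\p\Omega)\to H^{-\frac12}(\p\Omega)$ is equal to $\Lambda_q$ for some $q\in H^s_{\overline\Omega}$ if and only if it is $s$--admissible. In that case, for each $\xi\in\R^n$,
\begin{equation}
\label{eq_limit}
\hat q(\xi)=t_\infty(\xi):=\lim_{|\zeta|\to\infty,\ \xi\in\Sigma_\zeta}t(\xi,\zeta).
\end{equation}
\end{thm}

The content of the theorem is the sufficiency. The necessity and the formula \eqref{eq_limit} are a variant of the results of \cite{SU}, \cite{Nach}, \cite{Nov}. Definition \ref{def_adm} does not ask that the limit \eqref{eq_limit} exist, or that it be the Fourier transform of a function supported in $\overline\Omega$. Nor does it ask that $\Lambda$ be symmetric or that $A$ be compact. All of this is part of the conclusion.

Since (ii) and (iii) involve one frequency at a time, Theorem \ref{thm_1} leads to a second description of the range, in which complex frequencies do not appear. For a majorant $m$, let
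\[
\mathcal Q_m=\{q\in H^s_{\overline\Omega}:|\hat q|\le m\text{ on }\R^n\}.
\]

\begin{thm}
\label{thm_2}
Let $\Lambda:H^{\frac12}(\p\Omega)\to H^{-\frac12}(\p\Omega)$ be bounded and linear. Assume that for each $f\in H^{\frac12}(\p\Omega)$ there is a potential $q_f\in\mathcal Q_m$, which may depend on $f$, such that $(f,\Lambda f)$ is the Cauchy data of a solution $u\in H^1(\Omega)$ of $(-\Delta+q_f)u=0$. Then $\Lambda=\Lambda_q$ for a single $q\in\mathcal Q_m$.
\end{thm}

For conductivities one has to add a positivity condition. Let $T_\gamma:u|_{\p\Omega}\mapsto\gamma\p_\nu u$ be the Dirichlet--to--Neumann map of the equation $\nabla\cdot\gamma\nabla u=0$.

\begin{cor}
\label{cor_cond}
Let $n=3$, and let $T:H^{\frac12}(\p\Omega)\to H^{-\frac12}(\p\Omega)$ be a bounded linear operator commuting with complex conjugation. Then $T=T_\gamma$ for some $\gamma\in H^2(\Omega)$, positive on $\overline\Omega$, if and only if $T1=0$ and there are real functions $0<a_0\in H^{\frac32}(\p\Omega)$, $a_1\in H^{\frac12}(\p\Omega)$ such that $\Lambda=a_0^{-1}Ta_0^{-1}+a_0^{-1}a_1$ is $0$--admissible and
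\begin{equation}
\label{eq_pos}
\int|\nabla\phi|^2dx+(2\pi)^{-3}\int t_\infty(\xi)\,\hat{|\phi|^2}(-\xi)\,d\xi\ge0,\qquad \phi\in C_0^\infty(\Omega).
\end{equation}
\end{cor}

\begin{rem}
\label{rem_ex}
Condition (iii) cannot be dropped. Let $\Omega$ be the unit ball in $\R^3$ and let $Af$ be the mean value of $f$. Then (i) and (ii) hold, and $|t(\xi,\zeta)|\le C\la\xi\ra^{-1}$. The bound in (iii) therefore holds for every exponent below $-\frac12=\frac n2-2$. Nevertheless \eqref{eq_limit} returns $q=0$, while $\Lambda\ne\Lambda_0$. This operator corresponds to a point scatterer, cf. \cite{GN}. The computation is given at the end of Section \ref{sec_proof}.
\end{rem}

Earlier work on the range of the Dirichlet--to--Neumann map is mostly two dimensional. We mention the characterization for circular planar networks in \cite{CIM}, the sign conditions for planar conductivities in \cite{IM}, and the results for Riemann surfaces in \cite{HM}. In higher dimensions, a partial characterization for radial potentials is given in \cite{DMMN}.

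Closest to the present paper is the $\overline\p$--method in inverse scattering, developed in \cite{NA}, \cite{BC}, \cite{HN}, see also \cite{Nov06}. There the data are functions of a complex frequency, and a nonlinear $\overline\p$--equation appears as a condition on them. The sufficiency results of this kind that we know of use either all energies or small data. We are not aware of an earlier characterization of the operators $\Lambda_q$ for $n\ge3$ without smallness or radial symmetry. From these works we borrow the $\overline\p$--equation and the idea of integrating it along conics.

Let us describe the proof of sufficiency. Uniqueness in \eqref{eq_bie} forces $u_\zeta$ to satisfy the $\overline\p$--equation, whatever $\Lambda$ is. By (iii), the right hand side of this equation is small on every conic in $\V$. This produces limits at infinity, and from them a compactly supported candidate $q$.

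The difficulty is to show that $q$ reproduces the data, since nothing is known for small $\zeta$, where \eqref{eq_bie} may have no solution. We consider the Wronskian of $u_\zeta$ with the complex geometric optics solution for $q$ of an independent frequency $\eta$. It satisfies a linear $\overline\p$--system, whose nonlocal terms preserve $|\zeta|$, $|\eta|$ and $\Im(\zeta+\eta)$. We may therefore insert a slowly varying Gaussian weight in $\Im(\zeta+\eta)$, much as one convexifies a Carleman weight. A maximum principle on curves which avoid the small frequencies then shows that the Wronskian vanishes.

The argument needs the explicit dependence of the Green operator on the frequency. For this reason we use $G_\zeta$ rather than the Green operators of \cite{NS}, \cite{FKOU}, and we treat the Euclidean background only. We do not address the endpoint $s=\frac n2-2$.

Section \ref{sec_bie} contains the estimates for the Green operator, the necessity part of Theorem \ref{thm_1}, and the study of the $\overline\p$--equation on conics. The results stated above are proved in Section \ref{sec_proof}. A completeness property of complex geometric optics solutions, needed in the last step, is established in Appendix \ref{app}.

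\section{The boundary integral equation and its dependence on the frequency}
\label{sec_bie}

Let $0\ne\zeta\in\V$ and $\tau=|\Im\zeta|=|\zeta|/\sqrt2$. Writing $\xi+\Re\zeta=\xi_1\tau^{-1}\Im\zeta+\xi'$ with $\xi'\perp\Im\zeta$, we have
\[
p_\zeta(\xi)=\big(\xi_1+i(\tau-|\xi'|)\big)\big(\xi_1+i(\tau+|\xi'|)\big).
\]
Hence $\Sigma_\zeta$ is an $(n-2)$--sphere of radius $\tau$ through the origin, and
\begin{equation}
\label{eq_p}
|p_\zeta(\xi)|\asymp\dist(\xi,\Sigma_\zeta)\big(|\zeta|+\dist(\xi,\Sigma_\zeta)\big).
\end{equation}
On $\Sigma_\zeta$ the gradients of $\Re p_\zeta$ and $\Im p_\zeta$ are orthogonal and have length $2\tau$. The pull-back $\mu_\zeta$ of the Dirac measure at $0\in\C$ by $p_\zeta$ is thus the surface measure on $\Sigma_\zeta$ divided by $4\tau^2$.

The vectors $\zeta+\xi$, $\xi\in\Sigma_\zeta$, are precisely the elements of $\V$ with the same imaginary part as $\zeta$, and they all have length $|\zeta|$. From $p_{-\zeta}(\cdot)=p_\zeta(-\,\cdot)$ and $p_{\zeta+\xi}(\cdot)=p_\zeta(\xi+\cdot)$ we get
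\begin{equation}
\label{eq_G}
G_{-\zeta}(x)=G_\zeta(-x),\qquad G_{\zeta+\xi}=G_\zeta,\quad\xi\in\Sigma_\zeta.
\end{equation}
Convolution with $G_\zeta$ is therefore a two-sided inverse of $-\Delta$ on compactly supported distributions, and its transpose is convolution with $G_{-\zeta}$. These are the properties of the Green operator on which \cite[Section 2]{FKOU} is built.

\begin{prop}
\label{prop_symbol}
There is $\delta\in(0,\frac18]$ such that for all $\zeta\in\V_1$ and $\xi_0\in\R^n$,
\begin{equation}
\label{eq_symbol}
\int\frac{\la\xi-\xi_0\ra^{-2s}}{(|p_\zeta(\xi)|+|\zeta|)^2}\,d\xi\le C|\zeta|^{-2\delta},\qquad
\int\la\xi\ra^{-2s}d\mu_\zeta(\xi)\le C|\zeta|^{-2\delta}.
\end{equation}
Moreover, $\int_Q|p_\zeta|^{-1}d\xi\le C\int_Q(|p_\zeta|+|\zeta|)^{-1}d\xi$ for every unit cube $Q$.
\end{prop}

\begin{proof}
We may replace $s$ by $s_0=\min(s,\frac{n-3}2)$, for which $n-4<2s_0<n-2$. For $D,L>0$, the $D$--neighborhood $U_D$ of $\Sigma_\zeta$ meets any ball of radius $L$ in a set of volume at most $CD^2\min(L,|\zeta|+D)^{n-2}$. A dyadic decomposition in $|\xi-\xi_0|$ gives
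\[
\int_{U_D}\la\xi-\xi_0\ra^{-2s_0}d\xi\le CD^2(|\zeta|+D)^{n-2-2s_0}.
\]
By \eqref{eq_p}, the first integral in \eqref{eq_symbol} is then at most
\[
C\sum_{j\ge0}(|\zeta|+2^j)^{n-4-2s_0}\le C|\zeta|^{n-4-2s_0}\log(2|\zeta|).
\]
The second one is at most $C|\zeta|^{-2}|\zeta|^{n-2-2s_0}$.

The last claim is clear from \eqref{eq_p} if $Q$ does not meet $U_1$. Otherwise $|p_\zeta|\le C|\zeta|$ on $Q$, while the volume bound gives $\int_Q\dist(\xi,\Sigma_\zeta)^{-1}d\xi\le C$, and the claim again follows from \eqref{eq_p}.
\end{proof}

We next construct the solutions of \cite{SU}, keeping track of a majorant.

\begin{prop}
\label{prop_cgo}
Let $b>0$ and let $m$ be a majorant. There are $R_1\ge1$ and a bounded majorant $m_1$ such that the following holds, uniformly for $\zeta\in\V_{R_1}$ and for $q\in H^s(\R^n)$ supported in $\{|x|\le b\}$ with $|\hat q|\le m$.
\begin{itemize}
\item[(i)] If $u\in H^1_{\rm loc}(\R^n)$ and $u+G_\zeta*(qu)=0$, then $u=0$.
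\item[(ii)] The equation $u+G_\zeta*(qu)=e_\zeta$ has a solution $u^q_\zeta=e_\zeta(1+r^q_\zeta)\in H^2_{\rm loc}(\R^n)$, with $\|r^q_\zeta\|_{L^\infty}\le C|\zeta|^{-\delta}$ and $\|r^q_\zeta\|_{L^2(K)}\le C_K|\zeta|^{-1}$ for compact $K$.
\item[(iii)] The function $t_q(\xi,\zeta)=\int qu^q_\zeta e_{-\zeta-\xi}\,dx$ satisfies
\[
|t_q(\xi,\zeta)-\hat q(\xi)|\le|\zeta|^{-\delta}m_1(\xi).
\]
\end{itemize}
\end{prop}

\begin{proof}
Let us call $W$ a weight if $W=\la\cdot\ra^{-n-1}*W_0$ with $0\le W_0\in L^1$. Weights are bounded and integrable, and the convolution of two weights is a weight. The values of a weight on a unit cube are comparable, with a constant depending only on $n$.

Let $\sigma\in\{0,s\}$, and let $F\in H^\sigma$ be supported in $\{|x|\le b\}$. Writing $F=\chi F$ with a fixed $\chi\in C_0^\infty$, and using the inequalities of Peetre and Cauchy--Schwarz, we get
\begin{equation}
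\label{eq_weight}
\la\cdot\ra^{2\sigma}|\hat F|^2\le C\la\cdot\ra^{-n-1}*\big(\la\cdot\ra^{2\sigma}|\hat F|^2\big).
\end{equation}
In particular, there is one weight $W$ with $\la\cdot\ra^{2s}|\hat q|^2\le W$ for all $q$ under consideration.

We claim that if $\la\cdot\ra^{2\sigma}|\hat F|^2\le W'$ for a weight $W'$, then $F'=q(g_\zeta*F)$ satisfies
\begin{equation}
\label{eq_bilinear}
\la\cdot\ra^{2\sigma}|\hat{F'}|^2\le C|\zeta|^{-2\delta}\,W*W'.
\end{equation}
Indeed, $\la\xi_0\ra^\sigma\la\xi_0-\xi\ra^{-s}\la\xi\ra^{-\sigma}\le C(\la\xi_0-\xi\ra^{-s}+\la\xi\ra^{-s})$, so that
\[
\la\xi_0\ra^\sigma|\hat{F'}(\xi_0)|\le C\int\frac{\la\xi_0-\xi\ra^{-s}+\la\xi\ra^{-s}}{|p_\zeta(\xi)|}\big(W(\xi_0-\xi)W'(\xi)\big)^{1/2}d\xi.
\]
By Proposition \ref{prop_symbol} we may replace $|p_\zeta|$ by $|p_\zeta|+|\zeta|$ here, cube by cube. A similar regularization is used in \cite{HT}. Now \eqref{eq_bilinear} follows from the Cauchy--Schwarz inequality and \eqref{eq_symbol}. When $\sigma=s$, the same argument applied to $\int|\hat F|/|p_\zeta|\,d\xi$ gives
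\begin{equation}
\label{eq_sup}
\|g_\zeta*F\|_{L^\infty}\le C|\zeta|^{-\delta}\|F\|_{H^s}.
\end{equation}

Let $u$ be as in (i). Then $\Delta u=qu$ with $q\in L^p$, $p>n/2$, so $u$ is locally bounded. Thus $F=qe_{-\zeta}u\in L^2$ and $F=-q(g_\zeta*F)$. By \eqref{eq_weight} and \eqref{eq_bilinear} with $\sigma=0$, we have $\|F\|_{L^2}\le C|\zeta|^{-\delta}\|F\|_{L^2}$. For large $\zeta$ this gives $F=0$, and hence $u=0$.

Next set $F_0=q$ and $F_{j+1}=-q(g_\zeta*F_j)$. By \eqref{eq_bilinear},
\[
\la\cdot\ra^s|\hat F_j|\le(C|\zeta|^{-\delta})^j\big(W^{*(j+1)}\big)^{1/2},
\]
and the last factor has norm at most $C^{j+1}$ in $L^2\cap L^\infty$. If $R_1$ is large, the series $F=\sum_{j\ge0}F_j$ converges and is bounded in $H^s$, and $|\hat F-\hat q|\le|\zeta|^{-\delta}m_1$ with the bounded majorant
\[
m_1=\la\cdot\ra^{-s}\sum_{j\ge1}C^jR_1^{-(j-1)\delta}\big(W^{*(j+1)}\big)^{1/2}.
\]
Putting $r^q_\zeta=-g_\zeta*F$, we have $F=q(1+r^q_\zeta)$ and $t_q(\cdot,\zeta)=\hat F$. The bounds in (ii) follow from \eqref{eq_sup} and from the estimate $\|g_\zeta*F\|_{L^2(K)}\le C_{K,b}|\zeta|^{-1}\|F\|_{L^2}$ of \cite{SU}, valid for $\zeta\in\V_1$ and $F$ supported in $\{|x|\le b\}$.
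\end{proof}

Multiplication by $q$ maps $H^1$ to $L^{p_1}$ for some $p_1>\frac{2n}{n+2}$, and $L^{p_1}$ is locally compactly embedded in $H^{-1}$. By (i) and the Fredholm alternative, $u\mapsto u+G_\zeta*(qu)$ is therefore invertible on $H^1(U)$ for any bounded smooth domain $U$ whose closure contains the support of $q$.

The next result contains the necessity part of Theorem \ref{thm_1} and the formula \eqref{eq_limit}, as one sees by taking $m=|\hat q|$ and $q_f=q$. Its proof follows the treatment of the integral equation in \cite[Section 2]{FKOU}.

\begin{prop}
\label{prop_nec}
Under the assumptions of Theorem \ref{thm_2}, the operator $\Lambda$ is $s$--admissible, and $t(\xi,\zeta)=t_{q_f}(\xi,\zeta)$ with $f=f_\zeta$, for all $\zeta\in\V_{R_1}$, $\xi\in\Sigma_\zeta$.
\end{prop}

\begin{proof}
Let $f$, $q_f$, $u$ be as in Theorem \ref{thm_2}. For harmonic $h\in H^1(\Omega)$ we have
\begin{equation}
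\label{eq_identity}
\la Af,h|_{\p\Omega}\ra=\int_\Omega q_fuh\,dx.
\end{equation}
Taking $h=G_\zeta(x-\cdot)$, we see that $G_\zeta*(Af\,dS)=G_\zeta*(q_fu)$ outside $\overline\Omega$. Both sides are in $H^1_{\rm loc}$, so their traces on $\p\Omega$ agree. Let $\mathcal P$ denote the harmonic extension to $\Omega$. As $u+G_\zeta*(q_fu)$ is harmonic in $\Omega$, we obtain
\begin{equation}
\label{eq_equiv}
u+G_\zeta*(q_fu)=\mathcal P(1+S_\zeta A)f\quad\text{in }\Omega.
\end{equation}

The set $\mathcal Q_m$ is compact in $H^s$, by the Arzel\`a--Ascoli theorem applied to the Fourier transforms and by dominated convergence. For fixed $\zeta\in\V_{R_1}$, the inverses of the operators $u\mapsto u+G_\zeta*(qu)$, $q\in\mathcal Q_m$, are therefore uniformly bounded on $H^1(\Omega)$. Thus \eqref{eq_equiv} gives
\[
\|u\|_{H^1(\Omega)}\le C_\zeta\|(1+S_\zeta A)f\|_{H^{1/2}(\p\Omega)}.
\]
It follows that $1+S_\zeta A$ is injective. It also follows that $q_fu$ is bounded in $L^{p_1}$ when $f$ is bounded in $H^{\frac12}$, so that $S_\zeta A$ is compact. This proves (i) in Definition \ref{def_adm}.

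For $f=f_\zeta$, \eqref{eq_equiv} shows that $u=u^{q_f}_\zeta$ in $\Omega$. Hence $u_\zeta=u_\zeta^{q_f}$ outside $\overline\Omega$, and $t=t_{q_f}$ by \eqref{eq_identity}. Proposition \ref{prop_cgo} now gives (ii) and (iii).
\end{proof}

We turn to the $\overline\p$--equation, which for potentials goes back to \cite{NA}, \cite{BC}, \cite{HN}. What matters here is that its derivation does not use the locality of the perturbation.

\begin{prop}
\label{prop_dbar}
Let $\Lambda$ satisfy (i) in Definition \ref{def_adm}. Then $u_\zeta\in H^1_{\rm loc}(\R^n)$ depends smoothly on $\zeta\in\V$, $|\zeta|>R_0$. Along any holomorphic curve $\zeta=\zeta(w)$ in this set,
\begin{equation}
\label{eq_dbar}
\p_{\bar w}u_\zeta=-(2\pi)^{1-n}\int\overline{\dot\zeta\cdot\xi}\;t(\xi,\zeta)\,u_{\zeta+\xi}\,d\mu_\zeta(\xi),\qquad\dot\zeta=\p_w\zeta.
\end{equation}
The same holds for $u^q_\zeta$ and $t_q$ when $|\zeta|>R_1$.
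\end{prop}

\begin{proof}
Near $\Sigma_\zeta$, the function $1/p_\zeta$ is the pull-back of $1/z$ by a submersion depending smoothly on $\zeta$. Hence $1/p_\zeta$ is smooth in $\zeta$ as a tempered distribution, and $\p_{\bar w}(1/p_\zeta)=\pi\overline{\p_wp_\zeta}\,\mu_\zeta$. The differences $G_\zeta-G_{\zeta'}$ are harmonic, so they depend smoothly on $\zeta$ in $C^\infty(\R^n)$. For compactly supported $\rho$ we obtain
\begin{equation}
\label{eq_dbarG}
(\p_{\bar w}G_\zeta)*\rho=(2\pi)^{1-n}\int\overline{\dot\zeta\cdot\xi}\;\la\rho,e_{-\zeta-\xi}\ra\,e_{\zeta+\xi}\,d\mu_\zeta(\xi).
\end{equation}

Let $Vu=A(u|_{\p\Omega})\,dS$ in the first case and $Vu=qu$ in the second, and let $B$ be any large ball. The operator $u\mapsto u+G_\zeta*Vu$ is invertible on $H^1(B)$. In the first case this follows from (i), since $1+XY$ is invertible if and only if $1+YX$ is. The operator depends smoothly on $\zeta$, and by \eqref{eq_G} it maps $u_{\zeta+\xi}$ to $e_{\zeta+\xi}$ for every $\xi\in\Sigma_\zeta$. Differentiating $u_\zeta+G_\zeta*Vu_\zeta=e_\zeta$, using \eqref{eq_dbarG} and applying the inverse, we get \eqref{eq_dbar}.
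\end{proof}

We shall integrate \eqref{eq_dbar} along conics, and we need bounds that stay uniform when the conic degenerates. By a \emph{normalized curve} we mean a rational map with values in $\V$ of the form
\begin{equation}
\label{eq_curve}
\zeta(w)=\zeta_0+w\,\frac{\alpha_1+w\alpha_2}{1+cw},\qquad \zeta_0\ne0,\quad c\in\{0,1\},\quad c|\alpha_1|\le2|\alpha_2|.
\end{equation}
Given a bounded majorant $m$, we set
\[
a_\zeta(w)=\int|\dot\zeta(w)\cdot\xi|\,m(\xi)\,d\mu_{\zeta(w)}(\xi)\quad\text{if }|\zeta(w)|\ge1,
\]
and $a_\zeta(w)=0$ otherwise. The Lebesgue measure on $\C$ is denoted by $d^2w$.

\begin{prop}
\label{prop_curve}
There are $\delta_1>0$ and $C$ such that for all normalized curves and all $R\ge1$,
\begin{equation}
\label{eq_cauchy}
\int_\C\frac{a_\zeta(w)}{|w|}\,d^2w\le C|\zeta_0|^{-\delta_1},\qquad
\int_{R\le|\zeta(w)|\le2R}\frac{|\dot\zeta(w)|}{R|w|}\,d^2w\le C\Big(\frac R{|\zeta_0|}\Big)^{\delta_1}.
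\end{equation}
\end{prop}

\begin{proof}
We may assume that the curve is not constant. Set
\[
\vartheta=\frac{\delta}{2n+2},\qquad \delta_1=\delta(1-\vartheta)-n\vartheta,
\]
so that $\delta_1>0$ and $\vartheta+\delta_1\le\delta$. We claim that if $a\ge0$ satisfies
\begin{equation}
\label{eq_two}
\int|\zeta|^{2\delta}a^2\,d^2w\le M_1^2,\qquad a\le M_2|\dot\zeta||\zeta|^{n-1},
\end{equation}
then
\begin{equation}
\label{eq_claim}
\int\frac{a(w)}{|w|}\,d^2w\le CM_1^{1-\vartheta}M_2^\vartheta|\zeta_0|^{-\delta_1}.
\end{equation}

Let us first deduce \eqref{eq_cauchy} from the claim. For fixed $\xi$, the function $w\mapsto p_{\zeta(w)}(\xi)$ is rational of degree at most two, with real Jacobian $|2\dot\zeta\cdot\xi|^2$. The measure $d\mu_{\zeta(w)}(\xi)\,d^2w$ is the pull-back of the Dirac measure by $(w,\xi)\mapsto p_{\zeta(w)}(\xi)$. On the set where $\dot\zeta\cdot\xi\ne0$ we may integrate it in $w$ first, and for any Borel function $h\ge0$ we get
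\[
\iint|2\dot\zeta(w)\cdot\xi|^2h(\xi)\,d\mu_{\zeta(w)}(\xi)\,d^2w\le2\int h(\xi)\,d\xi.
\]
By the Cauchy--Schwarz inequality and \eqref{eq_symbol},
\[
|\zeta|^{2\delta}a_\zeta^2\le C\int|\dot\zeta\cdot\xi|^2\la\xi\ra^{2s}m^2\,d\mu_\zeta.
\]
Also $a_\zeta\le C|\dot\zeta||\zeta|^{n-3}$, since $m$ is bounded. So $a_\zeta$ satisfies \eqref{eq_two} with $M_1,M_2\le C$.

Each component of $\zeta(w)$ has degree at most two, whence $\int_{|\zeta|\le2R}|\dot\zeta|^2d^2w\le CR^2$. The function equal to $|\dot\zeta|/R$ for $R\le|\zeta|\le2R$, and to zero elsewhere, thus satisfies \eqref{eq_two} with $M_1=CR^\delta$ and $M_2=R^{-n}$. Both bounds in \eqref{eq_cauchy} follow.

To prove the claim, let $\varrho>0$ and put
\[
\lambda(\varrho)=\varrho\,\frac{|\alpha_1|+\varrho|\alpha_2|}{1+c\varrho},\qquad
P(w)=(1+cw)\zeta(w)=\zeta_0+w(c\zeta_0+\alpha_1)+w^2\alpha_2.
\]
By the Cauchy estimates,
\[
3\max_{|w|\le\varrho}|P|\ge|\zeta_0|+\varrho|c\zeta_0+\alpha_1|+\varrho^2|\alpha_2|\ge C^{-1}(1+c\varrho)\big(|\zeta_0|+\lambda(\varrho)\big).
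\]
The second inequality is trivial if $c=0$. If $c=1$, we use $|\alpha_1|\le|\zeta_0+\alpha_1|+|\zeta_0|$ for $\varrho\le1$, and $|\alpha_1|\le2|\alpha_2|$, $|\zeta_0|\le|\zeta_0+\alpha_1|+2|\alpha_2|$ for $\varrho\ge1$.

Choose the component of $P$ whose maximum on the disc $|w|\le\varrho$ is the largest. Let $Z(w)$ be the maximum of $(\varrho+|w_*|)/|w-w_*|$, as $w_*$ ranges over $-1$ and the roots of this component. On the disc we have $Z\ge1$, the mean of $Z$ is bounded by an absolute constant, and $\max|P|\le CZ(w)^2|P(w)|$. Since $\dot\zeta=(\alpha_1+2w\alpha_2+cw^2\alpha_2)(1+cw)^{-2}$, it follows that
\begin{equation}
\label{eq_Z}
\varrho|\dot\zeta|\le2Z^2\lambda(\varrho),\qquad|\zeta|^{-1}\le CZ^2\big(|\zeta_0|+\lambda(\varrho)\big)^{-1},\qquad|w|\le\varrho.
\end{equation}

By \eqref{eq_two},
\[
a\le M_2^\vartheta(|\zeta|^\delta a)^{1-\vartheta}|\dot\zeta|^\vartheta|\zeta|^{-\vartheta-\delta_1}.
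\]
We apply H\"older's inequality with exponents $\frac2{1-\vartheta}$, $\frac2{1+\vartheta}$ and use \eqref{eq_Z}. The power of $Z$ to be integrated is at most $8\delta\le1$, and we obtain
\[
\int_{\varrho/2\le|w|\le\varrho}\frac{a}{|w|}\,d^2w\le CM_1^{1-\vartheta}M_2^\vartheta\,\frac{\lambda(\varrho)^\vartheta}{(|\zeta_0|+\lambda(\varrho))^{\vartheta+\delta_1}}.
\]
The normalization in \eqref{eq_curve} gives $\lambda(\varrho)/\varrho\le2\lambda(\varrho')/\varrho'$ for $\varrho\le\varrho'$. Each interval $[L,2L]$ therefore contains $\lambda(2^j)$ for at most three integers $j$. Summing over $\varrho=2^j$, we get \eqref{eq_claim}.
\end{proof}

Two families of normalized curves will be used. The first one is
\begin{equation}
\label{eq_parabola}
\zeta(w)=\zeta_0+w\theta-\frac{w^2|\theta|^2}{2|\zeta_0|^2}\,\overline{\zeta_0},\qquad|\zeta(w)|=|\zeta_0|+\frac{|w|^2|\theta|^2}{2|\zeta_0|},
\end{equation}
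where $\theta\in\R^n$ and $\theta\cdot\zeta_0=0$. Nonzero such $\theta$ exist since $n\ge3$. These curves never enter the ball $|\zeta|<|\zeta_0|$.

For the second one, let us call $(\kappa,\alpha,\beta)\in(\C^n)^3$ a \emph{frame} if
\[
\kappa\cdot\kappa\ne0,\qquad\alpha,\beta\in\V,\qquad\kappa\cdot\alpha=\kappa\cdot\beta=0,\qquad8\,\alpha\cdot\beta=-\kappa\cdot\kappa.
\]
A frame defines two curves in $\V$ with constant sum $\kappa$,
\begin{equation}
\label{eq_conic}
\zeta(z)=\frac\kappa2+z\alpha+\frac\beta z,\qquad\eta(z)=\frac\kappa2-z\alpha-\frac\beta z,\qquad z\in\C\setminus\{0\}.
\end{equation}
If $|\beta|\le|z_0|^2|\alpha|$, the substitution $z=z_0(1+w)$ turns both into normalized curves with $c=1$. For $\zeta$ one has $\alpha_1=z_0\alpha-\beta/z_0$ and $\alpha_2=z_0\alpha$.

Every pair $\zeta_0,\eta_0\in\V$ with $\zeta_0\cdot\eta_0\ne0$ is equal to $(\zeta(1),\eta(1))$ for some frame with $|\beta|\le|\alpha|$. Indeed, put $\kappa=\zeta_0+\eta_0$ and $\omega=(\zeta_0-\eta_0)/2$. These vectors span a nondegenerate plane, so there is $\omega'$ orthogonal to both with $\omega'\cdot\omega'=-\omega\cdot\omega$. It remains to take for $\alpha,\beta$ the vectors $(\omega\pm\omega')/2$, in the appropriate order.

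\section{Proofs of Theorem \ref{thm_1} and its consequences}
\label{sec_proof}

Let $\Lambda$ be $s$--admissible. By \eqref{eq_bie} and \eqref{eq_ut}, the function $u_\zeta$ has trace $f_\zeta$ on $\p\Omega$ and satisfies $\Delta u_\zeta=Af_\zeta\,dS$. Its interior normal derivative is $\Lambda_0f_\zeta$, and so its exterior normal derivative is $\Lambda f_\zeta$.

\subsection{The Wronskian}

Choose $b$ with $\overline\Omega\subset\{|x|<b\}$, and let $B=\{|x|<b+1\}$. For $q\in H^s(\R^n)$ supported in $\{|x|\le b\}$ and for large $\zeta,\eta\in\V$, we define
\[
d_q(\zeta,\eta)=\int_{\p B}\big(u^q_\eta\,\p_\nu u_\zeta-u_\zeta\,\p_\nu u^q_\eta\big)\,dS,\qquad\kappa=\zeta+\eta.
\]
We shall take first $q=0$, for which $d_0(\zeta,\eta)=\la Af_\zeta,e_\eta\ra$, and then the candidate potential. In what follows $R>\max(R_0,R_1,2)$, where $R_1$ is the number attached to $q$ by Proposition \ref{prop_cgo}. Constants may depend on $\Lambda$ and $q$, but not on $R$.

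Let $\chi\in C_0^\infty(\{|x|<b\})$ be equal to $1$ near $\overline\Omega$, and set
\[
\tilde r_\zeta=(1-\chi)r_\zeta,\qquad F_\zeta=(\Delta+2i\zeta\cdot\nabla)\tilde r_\zeta.
\]
Outside $\overline\Omega$ we have $(\Delta+2i\zeta\cdot\nabla)r_\zeta=0$. By Caccioppoli's inequality and (ii), $\nabla r_\zeta$ is bounded in $L^2_{\rm loc}(\R^n\setminus\overline\Omega)$. Hence $F_\zeta$ is bounded in $L^2$ and supported in the support of $\nabla\chi$. The function $e_\zeta(1+\tilde r_\zeta)$ agrees with $u_\zeta$ near $\p B$, so Green's formula gives
\[
d_q(\zeta,\eta)=\int e^{ix\cdot\kappa}\big(F_\zeta-q(1+\tilde r_\zeta)\big)(1+r^q_\eta)\,dx.
\]
Consequently,
\begin{equation}
\label{eq_N}
N_q(y):=\sup\{|d_q(\zeta,\eta)|:\zeta,\eta\in\V_R,\ \Im\kappa=y\}\le Ce^{b|y|},\qquad y\in\R^n,
\end{equation}
and
\begin{equation}
\label{eq_dq}
|d_q(\zeta,\eta)-d_0(\zeta,\eta)+\hat q(-\kappa)|\le C(|\zeta|^{-1}+|\eta|^{-\delta})e^{b|\Im\kappa|}.
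\end{equation}

Taking $q=0$, we see that $t(\xi,\zeta)=\hat F_\zeta(\xi)$ is bounded. We may thus fix a bounded majorant $m$ which dominates both $t$ and $t_q$.

Let $(\zeta(w),\eta(w))$ be a holomorphic curve in $\V_R\times\V_R$, and apply Proposition \ref{prop_dbar} to both factors in the Wronskian. The shifts by real vectors in \eqref{eq_dbar} preserve the lengths of $\zeta$ and $\eta$, as well as $\Im\kappa$. Therefore
\begin{equation}
\label{eq_ineq}
|\p_{\bar w}d_q(\zeta(w),\eta(w))|\le\big(a_\zeta(w)+a_\eta(w)\big)N_q(\Im\kappa(w)).
\end{equation}

\begin{prop}
\label{prop_limit}
For every frame, the limit
\[
\ell_q(\kappa,\alpha,\beta)=\lim_{z\to\infty}d_q(\zeta(z),\eta(z))
\]
along \eqref{eq_conic} exists. If $|\beta|\le|z_0|^2|\alpha|$ and $\varrho=\min(|\zeta(z_0)|,|\eta(z_0)|)\ge2R$, then
\begin{equation}
\label{eq_ell}
|d_q(\zeta(z_0),\eta(z_0))-\ell_q(\kappa,\alpha,\beta)|\le C(R/\varrho)^{\delta_1}N_q(\Im\kappa).
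\end{equation}
\end{prop}

\begin{proof}
Let $\psi\in C^\infty(\R;[0,1])$ vanish on $(-\infty,1]$ and be equal to $1$ on $[2,\infty)$. The function
\[
h(z)=\psi(|\zeta(z)|/R)\,\psi(|\eta(z)|/R)\,d_q(\zeta(z),\eta(z))
\]
is smooth and bounded on $\C\setminus\{0\}$. By \eqref{eq_ineq} and Proposition \ref{prop_curve},
\[
\int_\C\frac{|\p_{\bar z}h|}{|z-z_0|}\,d^2z\le C(R/\varrho)^{\delta_1}N_q(\Im\kappa).
\]

We apply the Cauchy--Pompeiu formula at $z_0$ on the annulus $L^{-1}<|z|<L$ and let $L\to\infty$. Since $h$ is bounded, the contribution of the inner circle tends to zero, and that of the outer circle differs by $o(1)$ from the mean of $h$ over $|z|=L$. These means therefore have a limit $\ell_q$, which does not depend on $z_0$ and satisfies \eqref{eq_ell}. Letting $z_0\to\infty$ in \eqref{eq_ell} identifies $\ell_q$ with the limit in the statement.
\end{proof}

\subsection{Construction of the potential}

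The conic \eqref{eq_conic} has two ends, which are interchanged when $\alpha$ and $\beta$ are. When $n=3$ it is not clear at this stage that the two limits agree, so we keep track of their difference.

\begin{prop}
\label{prop_entire}
There are entire functions $E$, $D$ on $\C^n$ such that for every frame,
\[
2E(\kappa)=\ell_0(\kappa,\alpha,\beta)+\ell_0(\kappa,\beta,\alpha),\qquad
4D(\kappa)=\big(\ell_0(\kappa,\alpha,\beta)-\ell_0(\kappa,\beta,\alpha)\big)^2.
\]
Moreover, $E(\kappa)=\hat q(-\kappa)$ for some $q\in H^s(\R^n)$ supported in $\{|x|\le b\}$.
\end{prop}

\begin{proof}
The group $\Gamma=\C^*\times SO(n,\C)$ acts on frames. We first show that $g\mapsto\ell_0(g\kappa,g\alpha,g\beta)$ is holomorphic on $\Gamma$. As the frame is arbitrary, it suffices to work near the identity.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. The matrices
\[
Xx=(\mathbf e_l\cdot x)\theta-(\theta\cdot x)\mathbf e_l,\qquad\theta=\mathbf e_j\pm i\mathbf e_k,\quad j,k,l\text{ distinct},
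\]
satisfy $X^3=0$ and span $\mathfrak{so}(n,\C)$. Choosing a basis $X_1,\dots,X_J$ among them, we obtain a chart
\[
g(w)=w_0e^{w_1X_1}\cdots e^{w_JX_J}
\]
of $\Gamma$ for $w$ near $(1,0,\dots,0)$. The functions $h_z(w)=d_0(g(w)\zeta(z),g(w)\eta(z))$ are uniformly bounded there by \eqref{eq_N}. As $z\to\infty$, they converge pointwise to $\ell_0(g\kappa,g\alpha,g\beta)$.

Fix all the variables except $w_j$, and let $w_j$ range over a small disc. The curves $g(w)\zeta(z)$ and $g(w)\eta(z)$ are polynomials in $w_j$ of degree at most two, so they are normalized with any point of the disc taken as the origin. On the disc their values have norm comparable to $|z|$. By \eqref{eq_ineq} and \eqref{eq_cauchy}, $h_z$ differs from the Cauchy integral of its boundary values by $\mathcal O(|z|^{-\delta_1})$. By dominated convergence, the limit is a Cauchy integral, hence holomorphic in $w_j$. Hartogs' theorem on separate analyticity now gives holomorphy on $\Gamma$.

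The stabilizer of $\kappa$ in $SO(n,\C)$ is the connected group $SO(\kappa^\perp)$, on which our function is bounded by \eqref{eq_N}. Liouville's theorem, applied on the cosets of one-parameter subgroups, shows that it is constant there.

By Witt's theorem, two frames with the same $\kappa$ are related by an element of $O(\kappa^\perp)$, and the reflection along $\alpha-\beta$ interchanges $\alpha$ and $\beta$. Every frame over $\kappa$ is thus $SO(\kappa^\perp)$--equivalent to $(\kappa,\alpha,\beta)$ or to $(\kappa,\beta,\alpha)$. It follows that $E$ and $D$ are well defined for $\kappa\cdot\kappa\ne0$. They are holomorphic, since $g\mapsto g\kappa$ is a submersion. By \eqref{eq_N},
\[
|E(\kappa)|+|D(\kappa)|^{1/2}\le Ce^{b|\Im\kappa|},
\]
so both extend to entire functions by Riemann's theorem.

For real $\kappa=-\xi\ne0$ we have $d_0(\zeta,\eta)=t(\xi,\zeta)$, and hence $|E(-\xi)|\le m(\xi)$. The last assertion now follows from the Paley--Wiener--Schwartz theorem.
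\end{proof}

From now on $q$ denotes the potential given by Proposition \ref{prop_entire}. By \eqref{eq_dq} we have $\ell_q=\ell_0-E(\kappa)$, so that
\begin{equation}
\label{eq_ends}
\ell_q(\kappa,\beta,\alpha)=-\ell_q(\kappa,\alpha,\beta),\qquad\ell_q(\kappa,\alpha,\beta)^2=D(\kappa).
\end{equation}

\subsection{A Liouville theorem}

The following is the central step of the proof.

\begin{prop}
\label{prop_liouville}
If $R$ is large enough, then $d_q=0$ on $\V_R\times\V_R$.
\end{prop}

\begin{proof}
Set $L=2R^2$, $\varepsilon=(100L)^{-2}$ and $\Phi(\kappa)=e^{\varepsilon|\Im\kappa|^2}$. By \eqref{eq_N},
\[
M=\sup_{\zeta,\eta\in\V_R}\frac{|d_q(\zeta,\eta)|}{\Phi(\zeta+\eta)}<\infty,\qquad N_q(\Im\kappa)\le M\Phi(\kappa).
\]
We shall prove that $M\le CR^{-\delta_1}M$. On balls of radius $100L$, the weight $\Phi$ is comparable to the modulus of a holomorphic function. More precisely, given $\kappa_0\in\C^n$, the entire function $\Theta(\kappa)=\exp(2i\varepsilon\Im\kappa_0\cdot(\kappa-\kappa_0))$ satisfies $\Theta(\kappa_0)=1$ and
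\begin{equation}
\label{eq_Theta}
|\Theta(\kappa)|\Phi(\kappa)=e^{\varepsilon|\Im(\kappa-\kappa_0)|^2}\Phi(\kappa_0)\le3\Phi(\kappa_0),\qquad|\kappa-\kappa_0|\le100L.
\end{equation}

We first claim that
\begin{equation}
\label{eq_D}
|D(\kappa)|^{1/2}\le CR^{-\delta_1}M\Phi(\kappa),\qquad\kappa\in\C^n.
\end{equation}
Call $\kappa\ne0$ good if $|\kappa\cdot\kappa|\ge L|\kappa|$. For such $\kappa$, choose a frame and rescale $\alpha$, $\beta$ by reciprocal factors so that $|\alpha|=|\beta|$. Since $2\zeta(1)\cdot\kappa=2\eta(1)\cdot\kappa=\kappa\cdot\kappa$, we have $|\zeta(1)|,|\eta(1)|\ge R^2$. The frames $(\kappa,\alpha,\beta)$ and $(\kappa,\beta,\alpha)$ give the same pair at $z_0=1$, and \eqref{eq_ell} applies to both. Subtracting and using \eqref{eq_ends}, we get \eqref{eq_D} for good $\kappa$.

If $\kappa_0$ is not good, it is the center of a circle $\kappa=\kappa_0+wv$, $|v|=1$, of radius at most $100L$ which consists of good points. Indeed, if $|\kappa_0|\le10L$, we take $v=\mathbf e_1$ and $|w|=100L$. Then $|\kappa\cdot\kappa|\ge7900L^2$ and $|\kappa|\le110L$. If $|\kappa_0|>10L$, we take $v=\overline{\kappa_0}/|\kappa_0|$ and $|w|=2L$, and then
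\[
|\kappa\cdot\kappa|\ge4L|\kappa_0|-L|\kappa_0|-4L^2\ge L(|\kappa_0|+2L)\ge L|\kappa|.
\]
The maximum principle for $\Theta^2D$ and \eqref{eq_Theta} give \eqref{eq_D} at $\kappa_0$.

Next, every pair $\zeta,\eta\in\V_{R^2}$ with $\zeta\cdot\eta\ne0$ is the value at $z=1$ of the curves \eqref{eq_conic} for a frame with $|\beta|\le|\alpha|$. Such pairs are dense, so \eqref{eq_ell}, \eqref{eq_ends} and \eqref{eq_D} yield
\begin{equation}
\label{eq_far}
|d_q(\zeta,\eta)|\le CR^{-\delta_1}M\Phi(\zeta+\eta),\qquad\zeta,\eta\in\V_{R^2}.
\end{equation}

Finally, let $\zeta_0,\eta_0\in\V_R$ be arbitrary, and put $\kappa_0=\zeta_0+\eta_0$. If $|\zeta_0|\ge R^2$, let $\zeta(w)=\zeta_0$. Otherwise let $\zeta(w)$ be the curve \eqref{eq_parabola} with $|\theta|^2=2R^2|\zeta_0|$. Define $\eta(w)$ in the same way. For $|w|\le1$ both curves lie in $\V_R$ and $|\kappa(w)-\kappa_0|\le6R^2$. For $|w|=1$ they lie in $\V_{R^2}$.

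We apply the Cauchy--Pompeiu formula on the unit disc to $\Theta(\kappa(w))d_q(\zeta(w),\eta(w))$. The boundary term is estimated by \eqref{eq_far} and the area term by \eqref{eq_ineq}. In view of \eqref{eq_Theta} and \eqref{eq_cauchy},
\[
|d_q(\zeta_0,\eta_0)|\le CM\Phi(\kappa_0)\Big(R^{-\delta_1}+\int\frac{a_\zeta+a_\eta}{|w|}\,d^2w\Big)\le CR^{-\delta_1}M\Phi(\kappa_0).
\]
Thus $M\le CR^{-\delta_1}M$, with $C$ independent of $R$, and $M=0$ when $R$ is large.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_1}}

Let $\zeta\in\V_R$, $\xi\in\Sigma_\zeta$ and $\eta=-\zeta-\xi$. By \eqref{eq_G}, $G_\eta(x)=G_\zeta(-x)$. Hence, if $u=e_\zeta-G_\zeta*\rho$ and $u'=e_\eta-G_\eta*\rho'$, with $\rho,\rho'\in H^{-1}$ compactly supported in $B$, then
\[
\int_{\p B}(u'\p_\nu u-u\p_\nu u')\,dS=\la\rho,u'\ra-\la\rho',u\ra=\la\rho,e_\eta\ra-\la\rho',e_\zeta\ra.
\]
Take $u'=u^q_\eta$. The left hand side vanishes for $u=u_\zeta$ by Proposition \ref{prop_liouville}. It also vanishes for $u=u^q_\zeta$, since the two functions then solve the same equation. Subtracting, we find that $t(\xi,\zeta)=t_q(\xi,\zeta)$.

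By Proposition \ref{prop_dbar}, the difference $v_\zeta=r_\zeta-r^q_\zeta$ therefore satisfies
\[
\p_{\bar w}v_\zeta=-(2\pi)^{1-n}\int\overline{\dot\zeta\cdot\xi}\;t(\xi,\zeta)\,e^{ix\cdot\xi}v_{\zeta+\xi}\,d\mu_\zeta(\xi)
\]
along holomorphic curves in $\V_R$. Let $K\subset\R^n\setminus\overline\Omega$ be compact, so that $\|v_\zeta\|_{L^2(K)}=\mathcal O(|\zeta|^{-1})$. The Cauchy--Pompeiu formula on the whole curve \eqref{eq_parabola} with $\theta\ne0$, together with \eqref{eq_cauchy}, gives
\[
\sup_{\V_R}\|v_\zeta\|_{L^2(K)}\le CR^{-\delta_1}\sup_{\V_R}\|v_\zeta\|_{L^2(K)},
\]
with $C$ independent of $K$ and $R$. After increasing $R$, we conclude that
\[
u_\zeta=u^q_\zeta\quad\text{in }\R^n\setminus\overline\Omega,\qquad\zeta\in\V_R.
\]

In particular $qu^q_\zeta=\Delta u_\zeta=0$ outside $\overline\Omega$. For large $\zeta$ the function $u^q_\zeta$ has no zeros, and so $q\in H^s_{\overline\Omega}$. Furthermore, as $u^q_\zeta\in H^2_{\rm loc}$, its Cauchy data on $\p\Omega$ are the exterior Cauchy data of $u_\zeta$, namely $(f_\zeta,\Lambda f_\zeta)$. By Theorem \ref{thm_dense} below and the continuity of $\Lambda$,
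\begin{equation}
\label{eq_graph}
\p_\nu u=\Lambda(u|_{\p\Omega})\quad\text{for all }u\in H^1(\Omega)\text{ with }(-\Delta+q)u=0.
\end{equation}

If such a solution has zero trace, then by \eqref{eq_graph} its extension by zero solves the equation in $\R^n$. Having compact support, it satisfies $u+G_\zeta*(qu)=0$, and so $u=0$ by Proposition \ref{prop_cgo}. Hence $0$ is not a Dirichlet eigenvalue, and \eqref{eq_graph} says that $\Lambda=\Lambda_q$. Together with Proposition \ref{prop_nec}, this proves Theorem \ref{thm_1}. \qed

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm_2}]
By Proposition \ref{prop_nec} and Theorem \ref{thm_1}, we have $\Lambda=\Lambda_q$ with $q\in H^s_{\overline\Omega}$. Propositions \ref{prop_cgo} and \ref{prop_nec} also give $|t(\xi,\zeta)|\le m(\xi)+|\zeta|^{-\delta}m_1(\xi)$. Thus $|\hat q|\le m$ by \eqref{eq_limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cond}]
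Let $v\in H^2(\Omega)$ be positive on $\overline\Omega$, with Cauchy data $(a_0,a_1)$, and set $\gamma=v^2$, $q=\Delta v/v\in L^2(\Omega)$. Multiplication by $v$ is an isomorphism of $H^1(\Omega)$, and for $u,u'\in H^1(\Omega)$,
\[
\int_\Omega\big(\nabla(vu)\cdot\nabla(vu')+qv^2uu'\big)dx=\int_\Omega\gamma\nabla u\cdot\nabla u'\,dx+\int_{\p\Omega}a_0a_1uu'\,dS.
\]
Hence $-\Delta+q$ is positive on $H^1_0(\Omega)$, and
\begin{equation}
\label{eq_liou}
\Lambda_q=a_0^{-1}T_\gamma a_0^{-1}+a_0^{-1}a_1.
\end{equation}
By \eqref{eq_limit}, the inequality \eqref{eq_pos} states that $-\Delta+q\ge0$ on $H^1_0(\Omega)$. This proves the necessity.

Conversely, Theorem \ref{thm_1} gives $\Lambda=\Lambda_q$ with $q\in L^2(\Omega)$. Since $\Lambda$ commutes with conjugation, $\Lambda_{\bar q}=\Lambda_q$, and $q$ is real by \eqref{eq_limit}. By \eqref{eq_pos}, and as $0$ is not an eigenvalue, $-\Delta+q$ is coercive on $H^1_0(\Omega)$.

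Let $v$ solve \eqref{eq_dir} with $f=a_0$. By elliptic regularity $v$ is bounded, and then $v\in H^2(\Omega)$. Testing the equation with the negative part of $v$ shows that $v\ge0$, and Harnack's inequality gives $v>0$ on $\overline\Omega$. Since $T1=0$, we have $\p_\nu v=\Lambda a_0=a_1$. Now \eqref{eq_liou} shows that $T=T_\gamma$ with $\gamma=v^2$.
\end{proof}

It remains to justify Remark \ref{rem_ex}. Let $n=3$ and $\tau=|\Im\zeta|$. By homogeneity and rotation invariance, the value at the origin of the harmonic function $G_\zeta-(4\pi|x|)^{-1}$ is a constant multiple of $\tau$. Using \eqref{eq_dbarG} along the line $w\mapsto w\zeta$, we find that it is $-\tau/(4\pi)$.

Write $[f]$ for the mean of $f$ over the unit sphere, so that $Af=[f]$. By the mean value property, $S_\zeta Af=4\pi[f]G_\zeta$ and $[4\pi G_\zeta]=1-\tau$. Hence $1+S_\zeta A$ is invertible for $\tau>2$, and
\[
[f_\zeta]=\frac1{2-\tau},\qquad t(\xi,\zeta)=\frac{4\pi}{2-\tau},\qquad r_\zeta=\frac{4\pi}{\tau-2}\,g_\zeta\quad\text{for }|x|>1.
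\]
By \eqref{eq_sup} with $s=0$ and duality, $g_\zeta$ is bounded in $L^2_{\rm loc}$, which gives (ii). Finally $|\xi|\le2\tau$ on $\Sigma_\zeta$, so $|t|\le C\la\xi\ra^{-1}$ for $\tau\ge3$, while $t_\infty=0$.

\appendix

\section{Completeness of the complex geometric optics solutions}
\label{app}

Approximation results of the following kind are familiar in inverse scattering. We include a proof, since we need the statement for unbounded potentials, for large frequencies only, and with no assumption on the Dirichlet spectrum. This is the only place where the connectedness of $\R^n\setminus\overline\Omega$ is used.

\begin{thm}
\label{thm_dense}
Let $q\in H^s_{\overline\Omega}$ and $R\ge R_1$. The functions $u^q_\zeta|_\Omega$, $\zeta\in\V_R$, span a dense subspace of $\{u\in H^1(\Omega):(-\Delta+q)u=0\}$.
\end{thm}

\begin{proof}
The dual of $H^1(\Omega)$ consists of the elements of $H^{-1}(\R^n)$ supported in $\overline\Omega$. Let $\phi$ be such an element, annihilating $u^q_\zeta$ for all $\zeta\in\V_R$. For $|\zeta|>R$, let $v_\zeta\in H^1_{\rm loc}(\R^n)$ be the unique solution of
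\[
v_\zeta=G_\zeta*\rho_\zeta,\qquad\rho_\zeta=\phi-qv_\zeta.
\]
If $\eta=-\zeta-\xi$ with $\xi\in\Sigma_\zeta$, then by \eqref{eq_G},
\begin{equation}
\label{eq_rho}
\la\rho_\zeta,e_\eta\ra=\la\rho_\zeta,u^q_\eta+G_\eta*(qu^q_\eta)\ra=\la\rho_\zeta+qv_\zeta,u^q_\eta\ra=\la\phi,u^q_\eta\ra=0.
\end{equation}

Differentiating the equation for $v_\zeta$ along a holomorphic curve, and using \eqref{eq_dbarG} and \eqref{eq_rho}, we get
\[
\p_{\bar w}v_\zeta+G_\zeta*(q\,\p_{\bar w}v_\zeta)=0.
\]
By Proposition \ref{prop_cgo}, $v_\zeta$ is thus holomorphic in $\zeta$. On the other hand it depends only on $\Im\zeta$, so $v_\zeta=v_{-\bar\zeta}$ is also antiholomorphic. The set $\{\zeta\in\V:|\zeta|>R\}$ is connected for $n\ge3$. Hence $v_\zeta=v$ and $\rho_\zeta=\rho$ do not depend on $\zeta$.

By \eqref{eq_rho}, $\la\rho,e_\eta\ra=0$ for all large $\eta\in\V$. By analyticity along complex lines, $\rho$ annihilates the powers $(x\cdot\eta)^j$, $\eta\in\V$, $j\ge0$, and these span the harmonic polynomials. It follows that $v(x)=\la\rho,G_\zeta(x-\cdot)\ra$ vanishes for large $|x|$. Being harmonic in the connected set $\R^n\setminus\overline\Omega$, it vanishes there.

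Thus $v\in H^1_0(\Omega)$ and $\phi=(-\Delta+q)v$. For every solution $u\in H^1(\Omega)$ we therefore have
\[
\la\phi,u\ra=\int_\Omega(\nabla v\cdot\nabla u+qvu)\,dx=0,
\]
and the result follows from the Hahn--Banach theorem.
\end{proof}

\end{document}
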